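\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{thmcollins}{Theorem}
\newtheorem*{thmmain}{Theorem \ref{Thm:main}}

\title{A short proof of Collins's criterion\\ for infinite concordance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Collins's thesis, which uses twisted Alexander polynomials to show that a knot has infinite order in the topological concordance group $\C$. The original proof searches each metaboliser for a vector with an odd number of zeros. We instead multiply the slicing obstruction over all metabolising vectors with a given first entry. This removes the matrix analysis and shows that two of the theorem's three conditions are unnecessary.

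The same argument gives criteria for homology of prime power order, for connected sums and for higher branched covers.
\end{abstract}

\section{Introduction}

We begin with the problem and the way it has been attacked so far, and then describe what is new here.

\subsection{When does a knot have infinite order?}

A knot is \emph{slice} if it bounds a locally flat disc in the $4$-ball, and a knot $K$ has infinite order in $\C$ if none of the sums $NK=K\#\cdots\#K$ is slice. Kirk and Livingston \cite{KL99a}, building on Casson and Gordon \cite{CG86}, showed that the linking form on a branched cover $\Sigma_p$ of a slice knot has a metaboliser whose twisted Alexander polynomials are all norms. For one knot this is a finite check. But $NK$ has more and more metabolisers as $N$ grows. How can we rule them all out at once?

Collins answered this with the following theorem, the main result of \cite[Section 5.3]{Collins}. The symbol $\doteq$ denotes equality modulo norms; full definitions are in Section \ref{Sec:background}.

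\begin{thmcollins}[{\cite[Theorem 5.3.6]{Collins}}]
Let $q\equiv 1 \pmod 4$ be prime, let $a^2=-1$ in $\Z_q$, and let $H_1(\Sigma_2(K))\cong\Z_q\oplus T$ with $|T|$ prime to $q$. Put $\chi_x=\lk(-,x)$ for $x\in\Z_q$. Then $K$ has infinite order provided that
\begin{enumerate}
\item $\Delta_{\chi_0}$ is not a norm;
\item $\Delta_{\chi_0}$ has a non-trivial irreducible factor whose conjugate divides no $\Delta_{\chi_x}$ with $x\neq0$;
\item $\Delta_{\chi_a}\not\doteq\Delta_{\chi_1}$.
\end{enumerate}
\end{thmcollins}

Together with its variants, this criterion is the tool with which Collins settled most of the $325$ concordance orders then unknown among prime knots of at most $12$ crossings.

\subsection{Earlier approaches}

Condition (3) goes back to Tamulis \cite{Tamulis}, who used it to show that $2K$ is not slice: the $q$-primary part of a metaboliser for $2K$ must be spanned by $(1,\pm a)$. The last step of our proof is his calculation.

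To pass from $2K$ to $NK$, Collins row-reduces a metaboliser to the form $(I\ E)$ and proves that $E$ is non-singular. She then applies a lemma of Kirk and Livingston \cite[Section 5.6]{KL01}, whose proof they credit to Larsen: either some vector in the row space has an odd number of zeros, or $E$ is a diagonal matrix with its columns permuted. Conditions (1) and (2) deal with the first case and condition (3) with the second. Prime powers and higher covers require further case distinctions. The application to knots of few crossings was continued by Collins, Kirk and Livingston \cite{CKL}.

We use none of this linear algebra. In its place is one count, Lemma \ref{Lemma:average}, which we prove from scratch. The idea of the count comes from coding theory, where summing weights over a subcode is a standard device (see for instance \cite{BGG}). The lemma is a relative of Ward's theorem \cite{Ward} that a linear code whose weights have a common divisor prime to the characteristic is a replication of a shorter code. The gain comes from applying the count to the polynomials themselves instead of to the number of zeros.

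\subsection{Main results and outline}

\begin{thmmain}
Collins's theorem holds with condition (3) alone.
\end{thmmain}

In other words, Tamulis's obstruction to order $2$ already obstructs every finite order.

Section \ref{Sec:background} recalls the three standard properties of twisted polynomials on which both the original proof and ours depend. Section \ref{Sec:main} contains the whole proof of Theorem \ref{Thm:main}. Sections \ref{Sec:powers} and \ref{Sec:covers}, which are not needed for it, apply the same lemma to the companion criteria.

\section{Twisted polynomials and slice knots}
\label{Sec:background}

Fix distinct primes $p$ and $q$ with $q$ odd, and let $\zeta$ be a primitive $q^{\text{th}}$ root of unity. The ring $\Lambda=\Q(\zeta)[t,t^{-1}]$ has a conjugation $f\mapsto\overline f$ which inverts both $\zeta$ and $t$.

For an oriented knot $K$, let $X_p$ be the $p$-fold cyclic cover of its complement and $\Sigma_p$ the corresponding branched cover. The finite group $H_1(\Sigma_p)$ carries a non-singular symmetric linking form $\lk$ with values in $\Q/\Z$, preserved by the deck transformation. A \emph{metaboliser} is a subgroup equal to its own orthogonal complement. Distinct primary parts of $H_1(\Sigma_p)$ are orthogonal, so the $q$-primary part of a metaboliser is a metaboliser of the $q$-primary part. We identify $\frac1q\Z/\Z$ with $\Z_q$.

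\begin{definition}
Let $\chi\colon H_1(\Sigma_p)\to\Z_q$ be a character, and let $\varepsilon\colon\pi_1(X_p)\to\Z$ send a loop to $1/p$ times the linking number of its projection with $K$. Let $\gamma\in\pi_1(X_p)$ act on $\Lambda$ by $\zeta^{\chi(\gamma)}t^{\varepsilon(\gamma)}$. The (reduced) \emph{twisted Alexander polynomial} $\Delta_\chi$ is the order of the torsion $\Lambda$-module $H_1(X_p;\Lambda)$, divided by $t-1$ if $\chi\neq0$.
\end{definition}

\begin{notation}
A \emph{norm} is a unit of $\Lambda$ times $f\overline f$, where $0\neq f\in\Lambda$. We write $\doteq$ for equality in the quotient $G$ of $\Q(\zeta)(t)^*$ by the subgroup which the norms generate. The standard basis of $\Z_q^N$ is $e_1,\dots,e_N$.
\end{notation}

\begin{theorem}[Kirk--Livingston]
\label{Thm:facts}\mbox{}
\begin{itemize}
\item[(a)] \cite[Corollary 5.2]{KL99a} Up to a unit, $\overline{\Delta_\chi}=\Delta_\chi$. Hence $\Delta_\chi^2\doteq1$.
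\item[(b)] \cite{KL99b} The group $H_1(\Sigma_p(K\#J))$ is the orthogonal sum of the groups for $K$ and $J$, and $\Delta^{K\#J}_{\chi\oplus\psi}\doteq\Delta^K_\chi\Delta^J_\psi$.
\item[(c)] \cite[Theorem 6.2]{KL99a} If $K$ is slice, then $H_1(\Sigma_p)$ has a metaboliser, invariant under the deck transformation, such that $\Delta_\chi\doteq1$ for every $\chi$ vanishing on it.
\end{itemize}
\end{theorem}

For the case $p=2$ of (c), see \cite[Theorem 8.1]{HKL} and the remark following it.

\section{Proving infinite order}
\label{Sec:main}

\subsection{Multiplying over a metaboliser}

Theorem \ref{Thm:facts} gives one relation for every vector in a metaboliser. Instead of hunting for a particularly useful vector, we multiply many of these relations together.

\begin{example}
Suppose that $H_1(\Sigma_2(K))\cong\Z_{13}$ and that $4K$ is slice, with metaboliser
\[ \{(x,\ y,\ 3x-4y,\ 4x+3y) : x,y\in\Z_{13}\}. \]
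Fix $x$ and let $y$ vary. Each of the last three entries runs once through $\Z_{13}$, so the product of these thirteen relations is
\[ \Delta_{\chi_x}^{13}\Big(\prod_{z\in\Z_{13}}\Delta_{\chi_z}\Big)^3\doteq1. \]
Since $\Delta_{\chi_x}^{13}\doteq\Delta_{\chi_x}$, the class of $\Delta_{\chi_x}$ does not depend on $x$.
\end{example}

This works whenever the first entry is not a fixed multiple of another entry.

\begin{lemma}
\label{Lemma:average}
Let $V$ be a subspace of $\Z_q^N$, where $N\geq2$. Let $f_1,\dots,f_N\colon\Z_q\to G$ be functions whose values have square $1$, and suppose that
\[ f_1(w_1)\cdots f_N(w_N)=1\quad\text{for all }w\in V. \]
If $f_1$ is not constant, then there are $j\neq1$ and $d\in\Z_q$ such that $w_1+dw_j=0$ for all $w\in V$.
\end{lemma}

\begin{proof}
Suppose that there are no such $j$ and $d$, and let $k=\dim V$. In particular $w_1$ is not identically zero on $V$, so each set $V_x=\{w\in V: w_1=x\}$ has $q^{k-1}$ elements. This number is odd, so multiplying the relation over $V_x$ gives
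\[ f_1(x)\prod_{j=2}^N\Big(\prod_{w\in V_x}f_j(w_j)\Big)=1. \]
None of the bracketed products depends on $x$. This is clear if $w_j$ vanishes on $V$. Otherwise the functionals $w_1$ and $w_j$ are linearly independent on $V$, so $w_j$ takes every value exactly $q^{k-2}$ times on $V_x$. Thus $f_1$ is constant, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{Thm:main}
Let $q\equiv1\pmod4$ be prime, let $a^2=-1$ in $\Z_q$, and let $H_1(\Sigma_2(K))\cong\Z_q\oplus T$ with $|T|$ prime to $q$. Put $\chi_x=\lk(-,x)$ for $x\in\Z_q$. If $\Delta_{\chi_a}\not\doteq\Delta_{\chi_1}$, then $K$ has infinite order in $\C$.
\end{theorem}

\begin{proof}
If not, $NK$ is slice for some even $N\geq2$. Let $M\subset\Z_q^N$ be the $q$-primary part of the metaboliser in Theorem \ref{Thm:facts}(c). The linking form on $\Z_q^N$ is a non-zero multiple of the dot product, so $M=M^\perp$ for the dot product. For $w\in M$ the character $\lk(-,w)=\chi_{w_1}\oplus\dots\oplus\chi_{w_N}$ vanishes on the metaboliser, and therefore
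\begin{equation}
\label{Eq:relation}
\Delta_{\chi_{w_1}}\cdots\Delta_{\chi_{w_N}}\doteq1 .
\end{equation}

By hypothesis the function $x\mapsto\Delta_{\chi_x}\in G$ is not constant. So Lemma \ref{Lemma:average} provides a vector $v=e_1+de_j$, with $j\neq1$, in $M^\perp=M$. From $v\cdot v=0$ we get $d=\pm a$. Hence $v$ (if $d=a$) or $av$ (if $d=-a$) has exactly two non-zero entries, $1$ and $a$. For this vector, \eqref{Eq:relation} reads $\Delta_{\chi_1}\Delta_{\chi_a}\Delta_{\chi_0}^{N-2}\doteq1$. As $N$ is even, $\Delta_{\chi_1}\doteq\Delta_{\chi_a}$, a contradiction.
\end{proof}

\begin{example}
For $8_{13}$ we have $q=29$ and $a=12$. Tamulis \cite[Section 2.2]{Tamulis} computed that $\Delta_{\chi_1}$ and $\Delta_{\chi_{12}}$ are distinct irreducible quadratics, and concluded that $8_{13}$ does not have order $2$. With no further calculation, it has infinite order.
\end{example}

\begin{remark}
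When $\Delta_{\chi_0}$ is a norm, Collins uses a separate criterion \cite[Theorem 5.3.8]{Collins}. Its hypothesis also implies $\Delta_{\chi_a}\not\doteq\Delta_{\chi_1}$, so it too is contained in Theorem \ref{Thm:main}.
\end{remark}

\section{Prime powers and connected sums}
\label{Sec:powers}

What changes if $\Z_q$ is replaced by $\Z_{q^n}$, or if the summands are different knots? A metaboliser reduced modulo $q$ need not equal its orthogonal complement, but it is still contained in it, and this is enough.

To keep track of the trivial characters we normalise, putting $D_\chi=\Delta_\chi/\Delta_0\in G$, where $0$ is the trivial character. Then $D_0=1$. Theorem \ref{Thm:facts} remains true in $G$ with $D$ in place of $\Delta$, because the trivial character vanishes on every metaboliser.

Let $K=K_1\#\cdots\#K_r\#J$, where $H_1(\Sigma_2(K_i))=\langle g_i\rangle\oplus T_i$ and $g_i$ has order $q^n$, with $n\geq1$. Assume that neither the $T_i$ nor $H_1(\Sigma_2(J))$ contain an element of order $q^n$. For $x\in\Z_q$, write $D^i_x$ for the normalised polynomial of $K_i$ and the character $\lk(-,xq^{n-1}g_i)$. Put $\alpha_i=\lk(g_i,q^{n-1}g_i)\in\Z_q$.

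\begin{theorem}
\label{Thm:powers}
If $K$ has finite order and $x\mapsto D^1_x$ is not constant, then there are $j\in\{1,\dots,r\}$ and $d\in\Z_q^*$ such that
\[ \alpha_1+\alpha_jd^2=0\qquad\text{and}\qquad D^1_x=D^j_{dx}\ \text{ for all }x\in\Z_q. \]
\end{theorem}

\begin{proof}
Passing to a multiple of $K$ only repeats the summands, so we may assume that $K$ is slice and $r\geq2$. Let $H$ be the $q$-primary part of $H_1(\Sigma_2(K))$, and let $M$ be the $q$-primary part of the metaboliser in Theorem \ref{Thm:facts}(c). For $h\in H$, let $\pi(h)\in\Z_q^r$ list the coefficients of $g_1,\dots,g_r$ in $h$, modulo $q$. Our assumption on orders says that $q^{n-1}h=\sum_i\pi(h)_i\,q^{n-1}g_i$.

For $w\in\Z_q^r$, the character $\chi_w=\lk(-,\sum_iw_iq^{n-1}g_i)$ vanishes on the other primary parts, and on $H$ it is given by
\[ \chi_w(h)=\langle\pi(h),w\rangle,\qquad\text{where }\ \langle v,w\rangle=\sum_i\alpha_iv_iw_i . \]
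As $\lk$ is non-singular, each $\alpha_i$ is non-zero. Let $V=\pi(M)^\perp$ with respect to $\langle\,,\rangle$. For $w\in V$ the character $\chi_w$ vanishes on the metaboliser, so $\prod_iD^i_{w_i}=1$. For $h,h'\in M$ we have $\langle\pi(h),\pi(h')\rangle=\lk(h,q^{n-1}h')=0$, so $V^\perp=\pi(M)\subset V$.

Lemma \ref{Lemma:average} gives a relation $w_1+cw_j=0$ on $V$ with $j\neq1$. Setting $d=c\alpha_1/\alpha_j$, this says that $v=e_1+de_j$ lies in $V^\perp$, and hence in $V$. Thus $\alpha_1+\alpha_jd^2=\langle v,v\rangle=0$, and the vector $xv\in V$ gives $D^1_xD^j_{dx}=1$.
\end{proof}

\begin{corollary}
\label{Cor:powers}
Let $H_1(\Sigma_2(K))=\langle g\rangle\oplus T$, where $g$ has order $q^n$ and $T$ has no element of that order. Put $\chi_x=\lk(-,xq^{n-1}g)$. Then $K$ has infinite order in each of the following cases:
\begin{itemize}
\item $q\equiv3\pmod4$ and $\Delta_{\chi_1}\not\doteq\Delta_{\chi_0}$;
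\item $q\equiv1\pmod4$ and $\Delta_{\chi_1}\not\doteq\Delta_{\chi_a}$, where $a^2=-1$ in $\Z_q$.
\end{itemize}
\end{corollary}

\begin{proof}
If $K$ has finite order, Theorem \ref{Thm:powers} with $r=1$ gives $d^2=-1$, which is impossible in the first case. In the second, take $x=1$ if $d=a$ and $x=a$ if $d=-a$.
\end{proof}

This contains \cite[Theorem 5.4.2]{Collins}, where $|T|$ is assumed prime to $q$. It also covers the groups $\Z_{q^m}\oplus\Z_{q^n}$ with $m\neq n$, which are among the cases left open in \cite[Chapter 10]{Collins}.

\begin{remark}
\label{Rmk:normalise}
Two self-conjugate polynomials are \emph{coprime up to norms} if no self-conjugate irreducible occurs to an odd power in both. An equality $D^1_\chi=D^j_\psi$ means that $\Delta^1_\chi\Delta^j_\psi\doteq\Delta^1_0\Delta^j_0$. If each factor on the left is coprime up to norms to each factor on the right, unique factorisation gives $\Delta^1_\chi\doteq\Delta^j_\psi$.

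Thus Theorem \ref{Thm:powers} yields the criterion for sums in \cite[Theorem 5.3.10]{Collins} once its second condition is strengthened to this coprimality. We do not claim that criterion under the weaker condition as printed: for $j\neq1$ the factor $\Delta^1_0\Delta^j_0$ may survive, and the proof given there does not account for it.
\end{remark}

\section{Covers of higher degree}
\label{Sec:covers}

Now let $p$ be odd. Here the metaboliser splits into two eigenspaces, and we apply Lemma \ref{Lemma:average} once to each. The use of this splitting follows \cite[Section 5]{KL01} and \cite[Section 5.5]{Collins}.

Let $K=K_1\#\cdots\#K_r$, where each $H_1(\Sigma_p(K_i))\cong\Z_q\oplus\Z_q$ has a basis $u_i,v_i$ of eigenvectors of the deck transformation, with fixed eigenvalues $\lambda\neq\mu$. These have odd order, so at least one of them, say $\lambda$, has square different from $1$. Invariance of $\lk$ gives $\lk(u_i,u_i)=0$, and non-singularity gives $\lk(u_i,v_i)\neq0$. It follows that $\mu=\lambda^{-1}$ and $\lk(v_i,v_i)=0$.

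Rescale $v_2,\dots,v_r$ so that $\lk(u_i,v_i)$ is independent of $i$. Write $\Delta^i_{x,y}$ and $D^i_{x,y}$ for the polynomials of $K_i$ and the character $u_i\mapsto x$, $v_i\mapsto y$.

\begin{theorem}
\label{Thm:covers}
If $K$ has finite order, $D^1_{1,0}\neq1$ and $D^1_{0,1}\neq1$, then there are $j\in\{1,\dots,r\}$ and $d\in\Z_q^*$ such that
\[ D^1_{x,y}=D^j_{-x/d,\;dy}\quad\text{for all }x,y\in\Z_q. \]
\end{theorem}

\begin{proof}
Again we may assume that $K$ is slice and $r\geq2$. The metaboliser in Theorem \ref{Thm:facts}(c) is invariant, so it is the sum of its intersections with the two eigenspaces. In the bases $(u_i)$ and $(v_i)$ these are subspaces $A,B\subset\Z_q^r$, with $B=A^\perp$ for the dot product. The character $u_i\mapsto w_i$, $v_i\mapsto z_i$ vanishes on the metaboliser when $w\in B$ and $z\in A$, so
\[ \prod_iD^i_{w_i,z_i}=1\quad\text{for all }w\in B,\ z\in A. \]
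Setting $z=0$, Lemma \ref{Lemma:average} gives a vector $e_1+de_j\in B^\perp=A$ with $j\neq1$. Setting $w=0$, it gives $e_1+d'e_k\in B$ with $k\neq1$. These two vectors are orthogonal, which forces $j=k$ and $dd'=-1$. Now take $w=x(e_1+d'e_j)$ and $z=y(e_1+de_j)$.
\end{proof}

The case $r=1$, $x=y=1$ is the following.

\begin{corollary}
\label{Cor:covers}
Let $K=K_1$. Suppose that $\Delta_{1,0}\not\doteq\Delta_{0,0}$, that $\Delta_{0,1}\not\doteq\Delta_{0,0}$, and that $\Delta_{1,1}\not\doteq\Delta_{-1/d,\,d}$ for every $d\in\Z_q^*$. Then $K$ has infinite order in $\C$.
\end{corollary}

This contains \cite[Theorem 5.5.1]{Collins}, whose characters $\chi_a$ and $\chi_b$ are our $(0,1)$ and $(1,0)$. The coprimality hypothesis made there implies our first two conditions, as does the variant used in \cite[Chapter 8]{Collins}.

\begin{remark}
The two remaining criteria of \cite[Section 5.5]{Collins} come from $r>1$. Multiplying a character by $d\neq0$ applies the Galois automorphism $\zeta\mapsto\zeta^d$ to its polynomial, and this automorphism fixes $\Delta_{0,0}$. Under the coprimality assumed there, Theorem \ref{Thm:covers} and Remark \ref{Rmk:normalise} therefore leave two possibilities. Either $j=1$ and $\Delta^1_{1,1}\doteq\Delta^1_{-1/d,\,d}$, or $j\neq1$ and $\Delta^1_{1,0},\Delta^1_{0,1}$ are, modulo norms, Galois conjugates of $\Delta^j_{1,0},\Delta^j_{0,1}$ respectively. The hypotheses of \cite[Theorem 5.5.3]{Collins} exclude both.

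For \cite[Theorem 5.5.2]{Collins}, on the difference between a knot $K_1$ and its reverse, take $K_2$ to be the mirror image of $K_1$. Mirroring inverts the meridian. This swaps the eigenspaces and replaces $t$ by $t^{-1}$, which is a Galois conjugation by Theorem \ref{Thm:facts}(a). The second possibility then makes $\Delta^1_{0,1}$ a Galois conjugate of $\Delta^1_{1,0}$ modulo norms, and again the hypotheses exclude both possibilities.
\end{remark}

\section{Summary and further work}

Theorem \ref{Thm:main} and Corollaries \ref{Cor:powers} and \ref{Cor:covers} imply all the twisted polynomial criteria applied in \cite[Chapter 8]{Collins} to knots of at most $12$ crossings. The orders listed there also rest on computer calculations and on explicit concordances, which we have not repeated.

Lemma \ref{Lemma:average} handles one line of characters on each summand at a time. It would be interesting to have an equally simple test when no line is singled out, for example when $H_1(\Sigma_2)\cong\Z_q\oplus\Z_q$ for a prime knot, or when the deck transformation has no eigenvectors over $\Z_q$.

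\end{document}
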